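\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[paper=a4paper, left=1.3in, right=1.3in, top=1in, bottom=1in]{geometry}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\p}[1]{\mathbb{P}\left( #1 \right)}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\vspace{-3em}Sharp maximal Khinchin and L\'evy inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We find the best constant in L\'evy's maximal inequality for the $p$-th moments of sums of independent symmetric random variables, for every $p \geq 2$. It equals $2(1-3^{-p}+5^{-p}-\dots)$. For unimodal summands, the same constant is sharp for every $p>0$. We also settle the 1998 conjecture of Graversen and Pe\v{s}kir that Brownian motion gives the best constant in the maximal Khinchin inequality: it is true for every $p \geq 2$ and false for every $0<p<2$.
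\end{abstract}

\section{Introduction}

Khinchin's inequality bounds the moments of a weighted sum of random signs by its variance, and it remains true when the sum is replaced by the largest of its partial sums. To be precise, let $\varepsilon_1, \varepsilon_2, \ldots$ be independent, each equal to $\pm 1$ with probability $\frac12$. For $p>0$, let $K_p$ be the least constant such that
\begin{equation}\label{eq:K}
\E \max_{k \leq n}\Big|\sum_{i=1}^k a_i\varepsilon_i\Big|^p \leq K_p\Big(\sum_{i=1}^n a_i^2\Big)^{p/2}
\end{equation}
for all $n$ and all real $a_i$. That $K_p$ is finite follows from L\'evy's inequality (see \cite{KW}): the partial sums $S_k = X_1+\dots+X_k$ of independent symmetric random variables satisfy
\begin{equation}\label{eq:levy}
\E\max_{k \leq n}|S_k|^p \leq 2\,\E|S_n|^p.
\end{equation}

Without the maximum, the best constant in \eqref{eq:K} is known. It is $1$ for $p \leq 2$. For $p \geq 2$ it is Gaussian, that is
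\begin{equation}\label{eq:haa}
\E\Big|\sum_{i=1}^n a_i\varepsilon_i\Big|^p \leq \E|G|^p\Big(\sum_{i=1}^n a_i^2\Big)^{p/2},
\end{equation}
where $G$ is standard normal. This is due to Whittle \cite{Whi} for $p \geq 3$ (see also Eaton \cite{Eat}) and to Haagerup \cite{Haa} in general. Havrilla and Tkocz \cite{HT} obtained the same constant for discrete uniform summands and $p \geq 3$. Sharp comparisons between other pairs of moments can be found in \cite{NO} and in the recent works \cite{BMNO, GQ}. All of these results concern the terminal sum.

The problem of finding $K_p$ was raised by Graversen and Pe\v{s}kir \cite{GP}. They conjectured that, for every $p>0$,
\begin{equation}\label{eq:conj}
K_p = \E\sup_{0 \leq t \leq 1}|W_t|^p,
\end{equation}
where $W$ is a standard Brownian motion. Using the Skorokhod embedding, they proved an asymptotic version for $p=1$ and uniformly small coefficients. For $p \geq 2$, combining \eqref{eq:levy} and \eqref{eq:haa} gives $K_p \leq 2\E|G|^p$, which is strictly larger than the conjectured value. For $p=1$, a martingale inequality of Dubins and Schwarz \cite{DS} gives $K_1 \leq \sqrt2$. We know of no later work deciding \eqref{eq:conj} for any $p$.

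In this paper we decide it for all $p$. The main step is to answer a more basic question: what is the best constant in \eqref{eq:levy}?

The results are stated in Section \ref{sec:results} and proved in Section \ref{sec:proofs}. Section \ref{sec:p} discusses what remains open. We write $S_0=0$ and $M_n = \max_{k \leq n}|S_k|$. The letter $m$ always denotes a positive odd integer. We set $\chi(m) = (-1)^{(m-1)/2}$, so that
\[
\beta(p) = \sum_m \frac{\chi(m)}{m^p} = 1 - \frac{1}{3^p} + \frac{1}{5^p} - \dots, \qquad p>0,
\]
is Dirichlet's beta function. The following formula is classical and is recalled in Section \ref{sec:signs}:
\begin{equation}\label{eq:BM}
\E\sup_{0 \leq t \leq 1}|W_t|^p = 2\beta(p)\,\E|G|^p.
\end{equation}

\section{Results}\label{sec:results}

Our main result is the sharp form of \eqref{eq:levy}.

\begin{theorem}\label{thm:levy}
Let $p \geq 2$ and let $X_1, \ldots, X_n$ be independent symmetric real random variables. Then
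\begin{equation}\label{eq:main}
\E M_n^p \leq 2\beta(p)\,\E|S_n|^p.
\end{equation}
No smaller constant works for all $n$, even for random signs.
\end{theorem}

For example, the best constant for $p=2$ is twice Catalan's constant, $1.8319\ldots$, and for $p=3$ it is $\pi^3/16$. The next theorem resolves the conjecture \eqref{eq:conj}.

\begin{theorem}\label{thm:khin}
If $p \geq 2$, then $K_p = \E\sup_{t \leq 1}|W_t|^p$. If $0<p<2$, then $K_p > \E\sup_{t \leq 1}|W_t|^p$.
\end{theorem}

Lastly, the restriction on $p$ in Theorem \ref{thm:levy} disappears for symmetric \emph{unimodal} summands. These are the variables whose laws are mixtures of uniform laws on intervals $[-r,r]$, $r \geq 0$.

\begin{theorem}\label{thm:uni}
If $X_1, \ldots, X_n$ are independent, symmetric and unimodal, then \eqref{eq:main} holds for every $p>0$, and the constant is sharp. In particular, $\E M_n \leq \frac{\pi}{2}\E|S_n|$.
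\end{theorem}

\begin{remark}
Theorem \ref{thm:levy} turns every sharp Gaussian bound for $\E|S_n|^p$ into a sharp maximal inequality. For instance, let $S_n$ be a weighted sum of independent variables uniform on $\{\pm1, \ldots, \pm L\}$. Theorem 3 of \cite{HT} states that $\E|S_n|^p \leq \E|G|^p(\E S_n^2)^{p/2}$ for $p \geq 3$. Hence $\E M_n^p \leq 2\beta(p)\E|G|^p(\E S_n^2)^{p/2}$, and this is optimal by Donsker's theorem.
\end{remark}

\begin{remark}
Since $\max_k \int |S_k|^p \dd\mu \leq \int \max_k|S_k|^p\dd\mu$, Theorem \ref{thm:levy} holds with the same constant for symmetric summands with values in $L_p(\mu)$. It therefore holds in separable Hilbert spaces, which embed isometrically in $L_p$.
\end{remark}

\begin{remark}
Summing Theorem \ref{thm:khin} over even $p$ gives the optimal exponential estimate. For $X_i = a_i\varepsilon_i$ with $\sum a_i^2=1$ and $0 \leq \lambda < \frac12$, we have $\E e^{\lambda M_n^2} \leq \E e^{\lambda \sup_{t \leq 1}W_t^2}$.
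\end{remark}

Let us outline the method. We start from the scheme used for Theorem 3 of \cite{HT}, which goes back to \cite{Whi}: pass from one side of the inequality to the other one summand at a time, and use symmetry and convexity to give each error a sign. Here the two sides are joined by a function of the interval that the walk visits after time $k$. This function comes from the method of images for Brownian motion and plays the role of a special function in Burkholder's method (see \cite{Ose}). For unimodal summands, every error is nonnegative.

For general summands, the convexity needed in \cite{HT} fails at a discrete set of points, on which the walk may have atoms. The new ingredient is Lemma \ref{lm:charge}. It shows, by reflecting an initial part of the path, that the losses at these points are outweighed by gains made elsewhere.

\section{Proofs}\label{sec:proofs}

\subsection{The sharp L\'evy inequality: Proof of Theorem \ref{thm:levy}}

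We need three lemmas, the first two of which hold for all $p>0$. For $b>0$ and $y \in \R$, let
\[
\theta_b(y) = \sgn(y)|y|^{p-1}\sum_{m:\ mb<|y|}\frac{\chi(m)}{m^p}.
\]
This function is odd, and $0 \leq \theta_b(y) \leq y^{p-1}$ for $y>0$. For an interval $I=[x,y]$ of length $2b \geq 0$, let
\[
\Gamma(I) = b^p + \sum_m \chi(m)\left[\left(\frac{|x|^p}{m^p} - b^p\right)_+ + \left(\frac{|y|^p}{m^p} - b^p\right)_+\right].
\]
The series is alternating, with terms decreasing to $0$ locally uniformly. Hence $\Gamma$ is a continuous function of $(x,y)$. Clearly $\Gamma(-I) = \Gamma(I)$.

\begin{lemma}\label{lm:gamma}
We have $\Gamma([x,x]) = 2\beta(p)|x|^p$, and $\Gamma([x,y]) = \max\{|x|,|y|\}^p$ when $x \leq 0 \leq y$. For fixed $x$, the function $b \mapsto \Gamma([x,x+2b])$ is locally Lipschitz on $(0,\infty)$, with derivative $2p\,\theta_b(x+2b)$ almost everywhere.
\end{lemma}

\begin{proof}
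The first identity is the definition. If $x \leq 0 \leq y$, then $|x|+|y|=2b$. The terms with $m \geq 3$ then vanish, and $\min\{|x|,|y|\} \leq b \leq \max\{|x|,|y|\}$. This gives the second identity.

For $b$ in a compact subset of $(0,\infty)$, the series is a finite sum of Lipschitz functions. Put $y=x+2b$ and $N(z) = \sum_{m:\, mb<|z|}\chi(m)$. Outside a countable set of $b$, the derivative equals
\[
2p\,\theta_b(y) + pb^{p-1}\big(1-N(x)-N(y)\big).
\]
Now $N(z)=1$ if $\cos\frac{\pi z}{2b}<0$, and $N(z)=0$ if $\cos\frac{\pi z}{2b}>0$. Since $\cos\frac{\pi y}{2b} = -\cos\frac{\pi x}{2b}$, the last bracket vanishes.
\end{proof}

From now until the end of Lemma \ref{lm:charge}, the $X_i$ are independent, symmetric and bounded. Let $I_k$ be the smallest interval containing $S_k, \ldots, S_n$, and let $2r_k$ be its length. Thus
\[
\{S_n\} = I_n \subset I_{n-1} \subset \dots \subset I_0, \qquad 0 \in I_0,
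\]
and $r_k$ depends only on $X_{k+1}, \ldots, X_n$.

For $0<b<r_0$, let $\sigma$ be the index with $r_{\sigma+1} \leq b < r_\sigma$. Then $S_\sigma$ lies outside $I_{\sigma+1}$. Put $\eta=1$ if it lies to the right and $\eta=-1$ if it lies to the left. Define
\[
s = \eta S_\sigma, \qquad u = 2(r_\sigma-b)>0.
\]
The quantities $\sigma,\eta,s,u$ depend on $b$. Their values at another level $b'$ are denoted by $\sigma',\eta',s',u'$. By convention, any expression involving them is $0$ when they are undefined, and any event involving them includes the requirement that they are defined. We record two facts.

\begin{itemize}
\item[(A)] We have $\eta I_\sigma = [s-u-2b,\ s]$. Define $J(b)$ by $\eta J(b) = [s-u-2b,\ s-u]$, so that $I_{\sigma+1} \subset J(b) \subset I_\sigma$. As $b$ goes from $0$ to $r_0$, the interval $J(b)$ grows continuously from $I_n$ to $I_0$. At each level, the endpoint $\eta(s-u)$ moves outwards with speed $2$ and the other endpoint stays fixed.

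\item[(B)] The event $\{\sigma=k\}$, and the values of $\eta$ and $u$ on it, depend only on $X_{k+1}, \ldots, X_n$. Hence the map $R_b$ that changes the signs of $X_1, \ldots, X_\sigma$ (and does nothing if $b \geq r_0$) is an involution preserving the law of $(X_1,\ldots,X_n)$. It leaves $\sigma,\eta,u$ unchanged at the level $b$ and at all smaller levels. It sends $S_j$ to $S_j-2S_\sigma$ for $j \geq \sigma$. In particular, it sends $s$ to $-s$.
\end{itemize}

\begin{lemma}\label{lm:identity}
For every $p>0$,
\[
2\beta(p)\E|S_n|^p - \E M_n^p = 2p\int_0^\infty \E\,\theta_b(s+u)\,\dd b = p\int_0^\infty \E\big[\theta_b(s+u)-\theta_b(s-u)\big]\dd b.
\]
\end{lemma}

\begin{proof}
By (A), the integral $\int_0^{r_0}|\theta_b(s-u)|\dd b$ is at most $\int_{-M_n}^{M_n}|y|^{p-1}\dd y$, which is bounded. By (A) and Lemma \ref{lm:gamma},
\[
M_n^p - 2\beta(p)|S_n|^p = \sum_{k=0}^{n-1}\big[\Gamma(I_k)-\Gamma(I_{k+1})\big] = 2p\int_0^{r_0}\theta_b(s-u)\,\dd b.
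\]
Take expectations. By (B) and since $\theta_b$ is odd, $\E\theta_b(s-u) = \E\theta_b(-s-u) = -\E\theta_b(s+u)$.
\end{proof}

If $\theta_b$ were nondecreasing, we would be done. However, it jumps down at the points $\pm mb$ with $m \in \mathcal{M} = \{3,7,11,\ldots\}$. To compare these jumps with the increase of $\theta_b$ elsewhere, let $\vartheta_b(y) = y\1_{\{|y|>b\}}$ and define the \emph{gain} and the \emph{loss} at level $b$ by
\[
g(b) = \vartheta_b(s+u)-\vartheta_b(s-u), \qquad
\ell(b) = \sum_{m \in \mathcal{M}}\frac{b}{m}\Big(\1_{\{|s-mb| \leq u\}} + \1_{\{|s+mb| \leq u\}}\Big).
\]
Both are nonnegative. Since $g(b) = \vartheta_b(|s|+u)-\vartheta_b(|s|-u)$ and $\vartheta_b(y) \leq y_+$, we have
\begin{equation}\label{eq:gain}
g(b) \geq \min\{2u,\ |s|+u\} \qquad \text{whenever } |s|+u>b.
\end{equation}

\begin{lemma}\label{lm:charge}
For every $p \geq 2$,
\[
\int_0^\infty b^{p-2}\,\E\ell(b)\,\dd b \leq \Big(\frac{\pi}{2}-\log 2\Big)\int_0^\infty b^{p-2}\,\E g(b)\,\dd b.
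\]
\end{lemma}

\begin{proof}
For $m \in \mathcal{M}$, put $w_m = \frac{8}{m(m-1)}$, and let
\[
c = \frac14\sum_{m \in \mathcal{M}}w_m = 2\int_0^1\frac{x-x^2}{1-x^4}\dd x = \frac{\pi}{4}-\frac{\log 2}{2} = 0.4388\ldots.
\]
We have to prove the inequality with the constant $2c$.

\bigskip
\noindent\emph{Step 1. Large $u$.} We claim that
\begin{equation}\label{eq:large}
\ell(b) \leq c\,g(b) \qquad \text{when } u>b/2.
\end{equation}
We may assume that $\ell(b)>0$, so that $y = |s|+u \geq 3b$. The points $\pm mb$, $m \in \mathcal{M}$, are at least $4b$ apart, and each contributes at most $b/3$ to $\ell(b)$. At most $1+\frac{u}{2b}$ of them lie in $[s-u,s+u]$, whence $\ell(b) \leq \frac{b}{3}+\frac{u}{6} \leq \frac56u$. At most $\frac{2y}{3b}$ of them lie in $[-y,y]$, whence $\ell(b) \leq \frac29y$. By \eqref{eq:gain}, $\ell(b) \leq \frac{5}{12}g(b)$, and $\frac{5}{12}<c$.

\bigskip
\noindent\emph{Step 2. Splitting the remaining loss.} For $m \in \mathcal{M}$, define an event and an interval of levels by
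\[
A_m(b) = \big\{u \leq b/2,\ |s+mb| \leq u\big\}, \qquad T_m(b) = \Big(b,\ \frac{m+3}{4}b\Big).
\]
On $A_m(b)$ we have $s-u \leq -mb$. By (A), the interval $\eta J(b)$ then lies in $(-\infty,0)$ and contains a point not exceeding $-(m+2)b$. Since $0 \in I_0$, it follows that $r_0 \geq \frac{m+2}{2}b$. Thus $\sigma',\eta',s',u'$ are defined for all $b' \in T_m(b)$.

The length of $T_m(b)$ times $w_m$ equals $2b/m$. Using the symmetry $s \mapsto -s$ from (B), we obtain
\begin{equation}\label{eq:split}
\E\big[\ell(b);\, u \leq b/2\big] = \sum_{m \in \mathcal{M}}\frac{2b}{m}\p{A_m(b)} = \sum_{m \in \mathcal{M}}w_m\big(P_m(b)+Q_m(b)\big),
\end{equation}
where
\[
P_m(b) = \int_{T_m(b)}\p{A_m(b),\ u' \geq u}\dd b', \qquad Q_m(b) = \int_{T_m(b)}\p{A_m(b),\ u'<u}\dd b'.
\]
We shall bound $P_m$ by the gain of the same path at the level $b'$, and $Q_m$ by the gain of a reflected path at the level $b$.

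\bigskip
\noindent\emph{Step 3. The term $P_m$.} We show that
\begin{equation}\label{eq:P}
\int_0^\infty b^{p-2}P_m(b)\,\dd b \leq \frac14\int_0^\infty b^{p-2}\,\E g(b)\,\dd b.
\end{equation}
Fix a path. We first check that all levels $b$ at which $A_m(b)$ occurs have the same index $\sigma$. Let $b_1<b_2$ be two such levels, and mark the associated quantities with subscripts. The intervals $J(b_1) \subset J(b_2)$ lie on the same side of $0$, so $\eta_1=\eta_2$. If $\sigma_2<\sigma_1$, then $b_2 \geq r_{\sigma_1} = b_1+u_1/2$ and $J(b_2) \supset I_{\sigma_1}$. Consequently,
\[
-mb_1-u_1 \leq s_1 \leq s_2-u_2 \leq -mb_2 \leq -mb_1-\frac{m}{2}u_1,
\]
which is impossible for $m \geq 3$.

Now fix $b'$ as well, and let $E$ be the set of $b$ such that $A_m(b)$ occurs, $b' \in T_m(b)$ and $u \leq u'$. On $E$ the index $\sigma$ is constant, and $u=2(r_\sigma-b)$ lies between $0$ and $\min\{u',b'/2\}$. Hence the Lebesgue measure of $E$ satisfies
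\[
|E| \leq \frac14\min\{2u',b'\}.
\]
Suppose that $b \in E$. The interval $\eta J(b')$ has length $2b'$ and contains a point not exceeding $-(m+2)b$. Since $3b'<(m+2)b$, it lies in $(-\infty,-b')$. One of its endpoints is $\pm(s'-u')$, so $|s'|+u'>b'$. By \eqref{eq:gain}, $g(b') \geq \min\{2u',b'\}$.

Thus $|E| \leq \frac14g(b')$ in all cases. As $E \subset (0,b')$ and $p \geq 2$, we get $\int_E b^{p-2}\dd b \leq \frac14(b')^{p-2}g(b')$. Integrating over $b'$ and taking expectations gives \eqref{eq:P}.

\bigskip
\noindent\emph{Step 4. The term $Q_m$.} We show that, for every $b$,
\begin{equation}\label{eq:Q}
Q_m(b) \leq \frac14\,\E\big[g(b);\, u \leq b/2\big].
\end{equation}
Let $b' \in T_m(b)$ and put $t = \eta S_{\sigma'}$. The interval $\eta I_{\sigma'}$ has length $2r_{\sigma'}$ and contains both $t$ and $s-2r_\sigma$. Therefore
\[
t-s \leq 2(r_{\sigma'}-r_\sigma) = 2(b'-b)+u'-u.
\]
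On $A_m(b) \cap \{u'<u\}$ this gives $2t<2s+(m-1)b$, and so
\[
s-2t > -s-(m-1)b \geq b-u.
\]
By (B), the reflection $R_{b'}$ preserves $u$ and $u'$ and exchanges $s$ with $s-2t$. It follows that
\begin{equation}\label{eq:reflected}
\p{A_m(b),\ u'<u} \leq \p{u \leq b/2,\ s>b-u,\ u'<u,\ |s-2t+mb| \leq u}.
\end{equation}

To integrate this over $b'$, fix a path, so that $s$ and $u$ are fixed. The condition $|s-2t+mb| \leq u$ says that $t$ belongs to a fixed interval of length $u$. If $\eta'=\eta$, then $t \geq s$. If $\eta'=-\eta$, then $t \leq s-u-2b$. Hence all $b'$ satisfying this condition have the same $\eta'$, and the same endpoint of $\eta J(b')$ is moving at all of them. This endpoint equals $t-\eta\eta'u'$. If also $u'<u$, it lies in a fixed interval of length $2u$. It is monotone in $b'$ and has speed $2$ at the levels under consideration, so these levels form a set of measure at most $u$. By \eqref{eq:reflected},
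\[
Q_m(b) \leq \E\big[u;\, u \leq b/2,\ s>b-u\big] = \frac12\,\E\big[u;\, u \leq b/2,\ |s|>b-u\big].
\]
On the last event $|s|+u>b \geq 2u$, so $g(b) \geq 2u$ by \eqref{eq:gain}. This proves \eqref{eq:Q}.

\bigskip
\noindent\emph{Step 5. Summation.} By \eqref{eq:large}, \eqref{eq:split} and \eqref{eq:Q},
\[
\E\ell(b) \leq c\,\E g(b) + \sum_{m \in \mathcal{M}}w_mP_m(b).
\]
Multiply by $b^{p-2}$, integrate, and apply \eqref{eq:P}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:levy}]
After conditioning on $|X_1|, \ldots, |X_n|$, we may assume that the summands are bounded.

The function $\theta_b$ vanishes on $[-b,b]$. At $\pm mb$ it has a jump equal to $\chi(m)b^{p-1}/m$. At all other points with $|y|>b$, since $p \geq 2$,
\[
\theta_b'(y) \geq (p-1)|y|^{p-2}(1-3^{-p}) \geq \frac89b^{p-2}.
\]
The function $\vartheta_b$ has slope $1$ for $|y|>b$ and jumps equal to $b$ at $\pm b$. Thus $\theta_b-\frac89b^{p-2}\vartheta_b$ is nondecreasing apart from its jumps at $\pm mb$, $m \in \mathcal{M}$. Consequently,
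\[
\theta_b(s+u)-\theta_b(s-u) \geq b^{p-2}\Big(\frac89g(b)-\ell(b)\Big).
\]
The gain $g(b)$ is bounded and vanishes for $b \geq r_0$, so the integrals in Lemma \ref{lm:charge} are finite. Lemmas \ref{lm:identity} and \ref{lm:charge} now give
\[
2\beta(p)\E|S_n|^p - \E M_n^p \geq p\Big(\frac89-\frac{\pi}{2}+\log 2\Big)\int_0^\infty b^{p-2}\,\E g(b)\,\dd b.
\]
This is nonnegative, because $\frac{\pi}{2}-\log 2 < 0.878 < \frac89$.

For sharpness, take $X_i = \varepsilon_i/\sqrt{n}$. By Donsker's theorem, $M_n$ converges in distribution to $\sup_{t \leq 1}|W_t|$, and $S_n$ to $G$. By \eqref{eq:levy} and \eqref{eq:haa}, the moments of each order are bounded in $n$, so they converge too. By \eqref{eq:BM}, $\E M_n^p/\E|S_n|^p \to 2\beta(p)$.
\end{proof}

\subsection{The maximal Khinchin inequality: Proof of Theorem \ref{thm:khin}}\label{sec:signs}

For $x \geq 0$, let
\[
F_p(x) = \E\sup_{0 \leq t \leq 1}|x+W_t|^p.
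\]
Apply \eqref{eq:K} to the $n+1$ coefficients $x, \frac{1}{\sqrt n}, \ldots, \frac{1}{\sqrt n}$ and let $n \to \infty$. As in the previous paragraph, we obtain
\begin{equation}\label{eq:lower}
K_p \geq \frac{F_p(x)}{(1+x^2)^{p/2}}, \qquad x \geq 0.
\end{equation}

We compute $F_p$ by the method of images. For $b>0$, let $h_b(y) = 1-\sgn\cos\frac{\pi y}{2b}$. This function vanishes on $(-b,b)$ and satisfies $h_b(\pm b+y)+h_b(\pm b-y) = 2$. The strong Markov property at the exit time from $(-b,b)$ therefore gives
\[
\p{\sup_{t \leq 1}|x+W_t| \geq b} = \E h_b(x+G), \qquad b>x.
\]
For $b \leq x$ the probability is $1$. Directly from the definition, $\int_0^\infty h_b(y)\,pb^{p-1}\dd b = 2\beta(p)|y|^p$. Hence
\begin{equation}\label{eq:F}
F_p(x) = 2\beta(p)\,\E|x+G|^p + \int_0^x \E\big[1-h_b(x+G)\big]\,pb^{p-1}\dd b.
\end{equation}
For $x=0$ this is \eqref{eq:BM}.

\bigskip
\noindent\emph{Case 1.} $p \geq 2$. Theorem \ref{thm:levy} and Haagerup's inequality \eqref{eq:haa} give $K_p \leq 2\beta(p)\E|G|^p = F_p(0)$. The reverse inequality is \eqref{eq:lower} with $x=0$.

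\bigskip
\noindent\emph{Case 2.} $0<p<2$. The Fourier series $1-h_b(y) = \frac{4}{\pi}\sum_m\frac{\chi(m)}{m}\cos\frac{m\pi y}{2b}$ has uniformly bounded partial sums, so
\[
\big|\E[1-h_b(x+G)]\big| \leq \frac{4}{\pi}\sum_m\frac1m\,e^{-m^2\pi^2/(8b^2)}.
\]
Thus the integral in \eqref{eq:F} is $O(e^{-1/x^2})$ as $x \to 0+$. Using $\E|G|^{q+2} = (q+1)\E|G|^q$, we also have
\[
\E|x+G|^p = e^{-x^2/2}\,\E\big[|G|^p\cosh(xG)\big] = \E|G|^p\Big(1+\frac{p}{2}x^2+\frac{p(p-2)}{24}x^4+O(x^6)\Big).
\]
Since $(1+x^2)^{p/2} = 1+\frac{p}{2}x^2+\frac{p(p-2)}{8}x^4+O(x^6)$, we arrive at
\[
\frac{F_p(x)}{(1+x^2)^{p/2}} = F_p(0)\Big(1+\frac{p(2-p)}{12}x^4+O(x^6)\Big).
\]
This exceeds $F_p(0)$ for small $x>0$, and \eqref{eq:lower} completes the proof. \qed

\subsection{Unimodal summands: Proof of Theorem \ref{thm:uni}}

By conditioning on the mixing variables, we may assume that each $X_i$ is uniform on a bounded symmetric interval. By Wintner's theorem, a sum of independent symmetric unimodal variables is symmetric unimodal (see \cite{DJ}), so this applies to each $S_k$.

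Fix $b>0$. By (B), conditionally on $\sigma=k$ and on $\eta$ and $u$, the variable $s$ has the law of $S_k$. By Lemma \ref{lm:identity}, it therefore suffices to show that $\E\theta_b(V+u) \geq 0$ for $u>0$ and $V$ uniform on $[-r,r]$. This is clear for $r=0$. For $r>0$, since $\theta_b$ is odd and nonnegative on $(0,\infty)$,
\[
\E\theta_b(V+u) = \frac{1}{2r}\int_{u-r}^{u+r}\theta_b(y)\,\dd y = \frac{1}{2r}\int_{|u-r|}^{u+r}\theta_b(y)\,\dd y \geq 0.
\]
For sharpness, take $X_i = W_{i/n}-W_{(i-1)/n}$, let $n \to \infty$ and use \eqref{eq:BM}. Finally, $\beta(1) = \frac{\pi}{4}$. \qed

\section{The role of the restrictions on $p$}\label{sec:p}

We close with what we know for $p<2$, where two constants remain undetermined.

\begin{remark}
Theorem \ref{thm:levy} cannot hold for all $p>0$. For two random signs with equal weights, $\E M_2^p/\E|S_2|^p = 1+2^{-p}$. On the other hand, convexity of $x \mapsto x^{-p}$ gives
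\[
2\beta(p) = 1+\sum_m\chi(m)\big(m^{-p}-(m+2)^{-p}\big) \leq 2-3^{-p}.
\]
So \eqref{eq:main} fails whenever $2^{-p}+3^{-p}>1$, and in particular for $p \leq \frac34$. We do not know whether it holds for all symmetric summands when $1 \leq p<2$.
\end{remark}

\begin{remark}
For $p=1$, the case studied in \cite{GP}, the failure of \eqref{eq:conj} can be quantified. We have $F_1(x) \geq x+\E\sup_{t \leq 1}W_t = x+\sqrt{2/\pi}$, and we take $x=\sqrt{\pi/2}$ in \eqref{eq:lower}. Together with $K_1 \leq \sqrt{K_2}$, this gives
\[
1.279\ldots = \sqrt{1+2/\pi} \leq K_1 \leq \sqrt{2\beta(2)} = 1.353\ldots,
\]
whereas the conjectured value was $\sqrt{\pi/2} = 1.253\ldots$.
\end{remark}

The threshold $p=2$ in Theorem \ref{thm:khin} is thus exact, but we have not found the value of $K_p$ below it. A natural guess is that one large first step followed by Brownian motion is extremal, so that $K_p$ is the supremum of the right hand side of \eqref{eq:lower}. We have no proof of this.

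\end{document}
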